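\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Multiplication maps on toric varieties of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{abstract}
We prove that multiplication of sections of an ample and a nef line bundle is
surjective on every smooth projective toric variety whose polytope is an
iterated wedge over a polygon. We determine all smooth projective toric
varieties on which the cokernel stays bounded when the second bundle is only
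effective, and show that it stays bounded on all toric surfaces; this answers a
question of Fakhruddin. We also show that the analogue of Oda's conjecture for
half-integral points fails by an arbitrarily large margin, even far from the
boundary of a smooth polytope with long edges.
\end{abstract}

\maketitle

For line bundles $\L$ and $\M$ on a projective toric variety $X$, let
\[
\mu(\L,\M) : H^0(X,\L) \otimes H^0(X,\M) \to H^0(X, \L \otimes \M)
\]
be the multiplication map. We say that $X$ has \emph{property (O)} if this map
is surjective whenever $\L$ is ample and $\M$ is nef, and we put
\[
C(\L) = \sup \{ \dim \coker \mu(\L,\M) \mid H^0(X,\M) \neq 0 \}.
\]
A smooth projective toric variety will be called \emph{polygonal} if its polytope
is combinatorially an iterated wedge over a polygon (see Section 1). Such
varieties have arbitrarily large dimension and Picard number.
Our results are as follows.

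\begin{thm}\label{thm:oda}
Polygonal varieties have property (O). So does every iterated toric fibre
bundle whose base and successive fibres are polygonal varieties or projective
lines.
\end{thm}

\begin{thm}\label{thm:bounded}
Let $\L$ be an ample line bundle on a projective toric variety $X$ of
dimension $d$.
\begin{enumerate}
\item[(a)] If $d=2$ then $C(\L)$ is finite, whatever the singularities of $X$.
\item[(b)] If $d \geq 3$ and $X$ is smooth, then $C(\L)$ is finite if and only
if $X$ is a product of projective spaces or the bundle $\P(\O \oplus \O(a))$
over $\P^{d-1}$ for some $a \geq 1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:unstable}
For every integer $k \geq 1$ there exist smooth lattice polytopes $P$ of each of
the following kinds. Lengths and distances are measured in lattice units.
\begin{enumerate}
\item[(a)] All edges of $P$ have length at least $k$, and $2P$ contains a
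half-integral point $x$, at distance at least $k$ from all its facets, such that
for every lattice point $p \in P$ the point $x-p$ lies beyond some facet of $P$
at distance more than $k$.
\item[(b)] $P$ is reflexive and the covering radius of $P \cap (-P)$ is at least
$k$.
\item[(c)] $P$ contains a rational point at distance at least $1$ from all its
facets, but none of $P, 2P, \ldots, kP$ has an interior lattice point.
\end{enumerate}
\end{thm}

Oda \cite{oda} asked whether all smooth projective toric varieties have property
(O). We do not settle this question, even for threefolds. Fakhruddin \cite{fak}
proved property (O) and the finiteness of $C(\L)$ for smooth surfaces, and asked
whether these statements extend to singular surfaces or to higher dimensions.
Theorem \ref{thm:bounded} answers both questions for the second statement. The
first was extended to singular surfaces by Haase, Nill, Paffenholz and Santos
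\cite{hnps}. It also holds for towers of projective bundles, by Ikeda
\cite{ikeda} and Curtis, Le and Lowen \cite{cll}.

The weakest form of Oda's question, the projective normality of ample line
bundles, was recently proved for smooth threefolds; see Curtis and Liu
\cite{cl}, who shorten an earlier proof communicated by Micha{\l}ek. They show
that $P \cap (2y-P)$ is too wide to avoid the lattice once $y$ is far enough
from the facets of $P$. Gubeladze's theorem on polytopes with long edges
\cite{gub} likewise goes through a statement about all real points of $2P$.
Theorem \ref{thm:unstable} shows that neither intermediate statement holds with
a constant independent of the dimension, even on varieties which do have
property (O). The polytope $P \cap (-P)$ in (b) is the one which governs diagonal
Frobenius splittings in the work of Payne \cite{payne}, and (c) says that the
ratio of the codegree to the $\Q$-codegree \cite{dhnp} is unbounded on smooth
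polytopes.

\section{}

Standard facts on toric varieties may be found in \cite{cls}. Let $X$ be a
projective toric variety with character lattice $M$ and dual lattice $N$. We
denote by $v_a \in N$, $a \in I$, the primitive generators of the rays of its fan,
and by $D_a$ the corresponding divisors. Divisor classes are written additively.
For $c \in \N^I$, let $[c]$ be the class of $\sum c_a D_a$. The vectors $c$ of a
given class index a basis of its space of sections, and multiplication of basis
elements is addition of vectors. So $\coker \mu(\L,\M)$ has a basis indexed by
the $c$ of class $\L + \M$ for which there is no $z \in \N^I$ of class $\M$
(equivalently, of class $\L$) with $z \leq c$. We call such a $c$ a \emph{hole}.

A smooth $X$ is polygonal if $I$ can be partitioned into non-empty sets $G_j$,
$j \in \Z/m$, $m \geq 3$, in such a way that $A \subset I$ spans a cone exactly
when $\{ j \mid G_j \subset A\}$ is contained in a pair $\{i,i+1\}$. Then $X$ has
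dimension $|I| - m + 2$ and Picard number $m-2$.

The first lemma says that property (O) survives if the invariant divisors are
repeated and then altered by arbitrary anti-nef classes. Its proof is modelled
on the way in which a derivation in a context-free grammar is assembled from a
prescribed multiset of productions; compare \cite{esparza}.

\begin{lem}\label{lem:twist}
Let $Y$ be a smooth projective toric variety with property (O) and with invariant
prime divisors $E_j$, $j \in J$. Let $\pi : I \to J$ be a map from a finite set,
and for $a \in I$ put $w_a = [E_{\pi(a)}] - n_a$, where $n_a \in \Pic Y$ is nef.
Suppose that $c \in \N^I$ satisfies $\sum c_a w_a = \L + \M$, with $\L$ ample and
$\M$ nef on $Y$. Then there is $z \in \N^I$ with $z \leq c$ and
$\sum z_a w_a = \M$.
\end{lem}

\begin{proof}
We use induction on $\sum c_a$, allowing $\M$ to vary. If $\M = 0$ we take $z=0$.
Otherwise, observe that the effective divisor $\sum c_a E_{\pi(a)}$ has class
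$\M + (\L + \sum c_a n_a)$, and that the second summand is ample. By property (O)
there is $z' \leq c$ such that $\sum z'_a E_{\pi(a)}$ has class $\M$. In
particular $z' \neq 0$. The class $\M' = \sum z'_a n_a$ is nef, and
\[
\sum z'_a w_a = \M - \M', \qquad \sum (c_a - z'_a) w_a = \L + \M'.
\]
By induction there is $z'' \leq c - z'$ with $\sum z''_a w_a = \M'$. Take
$z = z' + z''$.
\end{proof}

Now let $X$ be polygonal and choose an element $s_j$ in each $G_j$. The rays
which were not chosen span a cone. Its orbit closure $S$ is a smooth toric surface
with invariant curves $C_j = D_{s_j} \cap S$. The restriction map
$\Pic X \to \Pic S$ is a surjection of free groups of rank $m-2$, hence an
isomorphism. The next lemma is close to the description of these fans by Choi
and Park \cite{cp}.

\begin{lem}\label{lem:shear}
Let $a \in G_j$ be different from $s_j$, and let $\delta = (D_a - D_{s_j})|_S$.
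Then either $\delta = 0$ in $\Pic S$, or $\delta$ is an integer multiple of the
fibre class of a toric fibration $S \to \P^1$.
\end{lem}

\begin{proof}
Let $T$ be the orbit closure of the cone spanned by the unchosen rays other than
$a$. This is a smooth threefold. Let $u$, $u'$ and $u_i$ ($i \neq j$) be the
generators of its rays coming from $a$, $s_j$ and $s_i$ respectively. The maximal
cones of $T$ are $\{u,u',u_{j \pm 1}\}$, together with $\{u,u_i,u_{i+1}\}$ and
$\{u',u_i,u_{i+1}\}$ for $i, i+1 \neq j$. The surface $S$ is the divisor of
$T$ corresponding to $u$. Write $\bar u_i$ for the generators of its rays, so that
$\bar u_j$ is the image of $u'$.

The walls $\{u,u_{j+1}\}$ and $\{u',u_{j+1}\}$ give relations
\[
u' + u_{j+2} + \alpha u + \gamma u_{j+1} = 0, \qquad
u + u_{j+2} + \beta u' + \gamma' u_{j+1} = 0,
\]
and $\delta \cdot C_{j+1} = \alpha - 1$. Since $u,u',u_{j+1}$ form a basis,
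subtracting one relation from the other gives $\alpha = 1$. So
$\delta \cdot C_{j+1} = 0$, and similarly $\delta \cdot C_{j-1} = 0$.

For $i \neq j, j \pm 1$, the walls $\{u,u_i\}$ and $\{u',u_i\}$ give
\[
u_{i-1} + u_{i+1} + \alpha u + \gamma u_i = 0, \qquad
u_{i-1} + u_{i+1} + \beta u' + \gamma' u_i = 0,
\]
and now $\delta \cdot C_i = \alpha$. Thus $\alpha u - \beta u' \in \Z u_i$. The
wall $\{u_i,u_{i+1}\}$ shows that $u + u'$ lies in the plane spanned by $u_i$ and
$u_{i+1}$, whereas $u$ does not. Hence $\beta = -\alpha$ and
$\alpha (u+u') \in \Z u_i$. It follows that $\alpha = 0$ unless
$\bar u_i = - \bar u_j$.

Finally we use the relation $\sum_i (\delta \cdot C_i) \bar u_i = 0$. If
$-\bar u_j$ does not generate a ray, it gives $\delta \cdot C_j = 0$, and so
$\delta = 0$. If $\bar u_i = -\bar u_j$, it gives
$\delta \cdot C_i = \delta \cdot C_j$. In this case projection along $\bar u_j$
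defines a fibration over $\P^1$ whose fibre $F$ has degree $1$ on $C_i$ and
$C_j$ and degree $0$ on the other invariant curves. So
$\delta = (\delta \cdot C_j) F$.
\end{proof}

The following lemma is the usual argument for projective bundles.

\begin{lem}\label{lem:bundle}
Let $f : X \to B$ be a toric fibre bundle with fibre $F$, all three varieties
being smooth and projective. If $F$ and $B$ have property (O), then so does $X$.
\end{lem}

\begin{proof}
The rays of $X$ are those of $F$ together with lifts of those of $B$. Write a
vector $c$ of class $\L + \M$ accordingly as $c_F + c_B$, and choose
$z_F \leq c_F$ whose class on $F$ is $\M|_F$. Then $\M - [z_F] = f^*\M'$ and
$\L - [c_F - z_F] = f^* \L'$ for classes $\M', \L'$ on $B$, and $c_B$ has class
$\L' + \M'$ on $B$.

Since $\M|_F$ is nef, $z_F$ is a convex combination of the vectors $z_\s$, where
$\s$ runs over the maximal cones of $F$ and $z_\s$ is the vector of class $\M|_F$
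vanishing on $\s$. The divisor given by $z_\s$ is disjoint from the invariant
section $B_\s \cong B$ defined by $\s$, so $\M - [z_\s] = f^*(\M|_{B_\s})$. Thus
$\M'$ is a convex combination of nef classes. In the same way $\L'$ is ample.
Hence there is $z_B \leq c_B$ of class $\M'$, and $z_F + z_B$ has class $\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oda}]
By Lemma \ref{lem:bundle} we may assume that $X$ is polygonal. Fix a projective
embedding of $X$ and choose $s_j \in G_j$ so that the degree of $D_{s_j}$ is as
large as possible. We identify $\Pic X$ with $\Pic S$.

We claim that $n_a = (D_{s_j} - D_a)|_S$ is nef on $S$ for all $a \in G_j$. If
not, Lemma \ref{lem:shear} shows that $-n_a$ is a positive multiple of a fibre.
It is therefore the class of a non-zero effective divisor $\sum e_i C_i$. Then
$D_a$ is linearly equivalent to $D_{s_j} + \sum e_i D_{s_i}$ on $X$, which
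contradicts the choice of $s_j$.

So $[D_a] = [C_j] - n_a$ with $n_a$ nef. Ample and nef classes on $X$ restrict to
ample and nef classes on $S$, and the smooth projective toric surface $S$ has
property (O) by \cite[Theorem 1]{fak}. Lemma \ref{lem:twist} now shows that there
are no holes.
\end{proof}

\section{}

For surfaces the holes can be counted directly.

\begin{proof}[Proof of Theorem \ref{thm:bounded}(a)]
Let $P$ be the polygon of $\L$, let $w_a$ be its width with respect to $v_a$, and
put $w = \max w_a$. All entries of a vector of class $\L$ are at most $w$.
Let $\M$ have a non-zero section, let $c$ be a hole, and put
$Z = \{ a \mid c_a < w\}$.

The set $Z$ is not contained in a cone of the fan, since otherwise a vertex of $P$
would give a vector $z \leq c$ of class $\L$.

Suppose that $Z = \{a,a'\}$ with $v_{a'} = -v_a$. The sum $c_a + c_{a'}$ depends
only on the class of $c$, and it is at least $w_a$ because $\M$ is effective. So
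there is an integer $t \in [0,w_a]$ with $t \leq c_a$ and $w_a - t \leq c_{a'}$.
The edges of $P$ corresponding to $a$ and $a'$ are parallel and have length at
least $1$. By convexity, the lattice line at distance $t$ from the first of them
meets $P$ in a segment of length at least $1$. A lattice point on this segment
gives a vector $z \leq c$ of class $\L$, which is again impossible.

Therefore $Z$ contains elements $a,a'$ with $v_a$, $v_{a'}$ linearly independent.
Two vectors of the same class differ by $(\la u, v_b \ra)_{b \in I}$ for some
$u \in M$, so $c$ is determined by its class and by $c_a, c_{a'}$. We conclude that
\[
C(\L) \leq \binom{|I|}{2} w^2. \qedhere
\]
\end{proof}

For the rest of this section $X$ is smooth. We recall Reid's description of the
extremal rays of the cone of curves (\cite{reid}, see also \cite{cas}). Each of
them is generated by the class of a curve $C$ which corresponds to a relation
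\[
v_{x_0} + \cdots + v_{x_k} = a_1 v_{y_1} + \cdots + a_m v_{y_m},
\qquad k \geq 1, \quad m \geq 0,
\]
with positive integers $a_j$. This means that $D_{x_i} \cdot C = 1$,
$D_{y_j} \cdot C = -a_j$, and the other $D_a$ have degree zero on $C$. If $m=0$,
the contraction of the ray is the projectivization of a sum of $k+1$ line bundles
on a smooth toric variety, and the $D_{x_i}$ are the coordinate hyperplane
bundles. If $m \geq 1$, the contraction is birational, and its exceptional locus
$D_{y_1} \cap \cdots \cap D_{y_m}$ is a $\P^k$-bundle over its image $W$.

\begin{lem}\label{lem:rays}
If $C(\L)$ is finite, then every birational extremal contraction of $X$ has
$m=1$ and $\dim W = 0$. Its exceptional locus is thus a divisor isomorphic to
$\P^{d-1}$.
\end{lem}

\begin{proof}
Let $H$ be the pull-back of an ample line bundle on the target of the
contraction. It is nef and big, it has degree zero on $C$, and it is positive on
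the other extremal rays. For $s \geq 1$ put $\M = tH - sD_{x_0}$, which has a
non-zero section when $t$ is large.

For $c \in \N^I$ let $\tau(c) = \sum a_j c_{y_j}$, so that
$[c] \cdot C = \sum c_{x_i} - \tau(c)$. Since $\M \cdot C = -s$, every $z$ of
class $\M$ has $\tau(z) \geq s$. Hence every $c$ of class $\L + \M$ with
$\tau(c) = s-1$ is a hole.

Let $e \in \N^I$ be supported on $\{y_1,\ldots,y_m\}$, with $\tau(e) = s-1$. The
class $\L + \M - [e]$ has degree $\L \cdot C - 1 \geq 0$ on $C$, so it is nef for
all large $t$. Let $\Phi$ be the face of its polytope determined by the cone
$\{y_1,\ldots,y_m\}$. Each lattice point of $\Phi$ gives a vector vanishing at all
the $y_j$, and adding $e$ to it gives a hole. Different pairs consisting of $e$
and a lattice point give different holes.

If $\dim W > 0$, take $s=1$ and $e=0$. Increasing $t$ by one adds to $\Phi$ a
lattice polytope of dimension $\dim W$, so the number of holes is unbounded. If
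$m \geq 2$, take $s = 1 + r a_1 a_2$ with $r$ arbitrary. There are at least $r+1$
choices for $e$, hence at least $r+1$ holes when $t$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}(b)]
Suppose that $C(\L)$ is finite. If $X$ has no birational extremal contraction,
then all the $D_a$ are nef. It is well known that $X$ is then a product of
projective spaces. Indeed, write $X = \P(\L_0 \oplus \cdots \oplus \L_k)$ over
some $B$. Restricting the $D_{x_i}$ to the invariant sections shows that all the
differences $\L_i - \L_j$ are nef, hence zero. So $X = \P^k \times B$, and we
conclude by induction.

Otherwise Lemma \ref{lem:rays} gives an invariant divisor $E \cong \P^{d-1}$, all
of whose curves lie in one extremal ray $R$ with $E \cdot R < 0$. Since $E$ is
effective and non-zero, there is an extremal ray $R'$ with $E \cdot R' > 0$.
If $R'$ were birational, its exceptional divisor $E' \cong \P^{d-1}$ would meet
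$E$ in dimension $d-2 \geq 1$, and a curve in $E \cap E'$ would lie in both rays.
So $R'$ defines a $\P^k$-bundle, and $E$ is one of its hyperplane bundles. As
$E$ contains no curve of $R'$, we have $k=1$ and $E$ is a section. The normal
bundle of $E$ is negative, so $X = \P(\O \oplus \O(a))$ over $\P^{d-1}$ with
$a \geq 1$.

Conversely, on a product of projective spaces $C(\L) = 0$. The bundle
$\P(\O \oplus \O(a))$ has rays $x_0,\ldots,x_{d-1},y,y'$ with
$\sum v_{x_i} = a v_y$ and $v_{y'} = -v_y$. The class of $c$ is the pair
\[
\Bigl( \sum c_{x_i} - a c_y, \ c_y + c_{y'} \Bigr),
\]
and $\L$ is a pair $(\alpha,\beta)$ of positive integers. If $c$ has class
$\L + \M$ with $\M$ effective, then $c_y + c_{y'} \geq \beta$. So we can choose
$z_y \leq c_y$ and $z_{y'} \leq c_{y'}$ with sum $\beta$. If
$\sum c_{x_i} \geq \alpha + a\beta$, this choice extends to a vector $z \leq c$ of
class $\L$. Thus a hole has $\sum c_{x_i} < \alpha + a \beta$. Since $c$ is
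determined by its class and the $c_{x_i}$, the number of holes is bounded
independently of $\M$.
\end{proof}

\section{}

The polytopes of Theorem \ref{thm:unstable} are built on a tree, along one branch
of which the rounding errors are forced to add up. Trees are used in a similar
way in discrepancy theory, for instance by P\'alv\"olgyi \cite{pal}.

Fix an even integer $r \geq 2$ and an integer $h \geq 1$. Consider the rooted
tree in which every inner node has $r$ children and every leaf has depth $h$.
At each inner node, call half of the children \emph{upper} and the other half
\emph{lower}. We introduce a variable $s_v$ for each inner node $v$ and a
variable $z_v$ for each inner node other than the root. For each leaf $v$ we
introduce $\ell_v \geq 1$ variables, and write $z_v$ for their sum. Given
integers $a,b \geq 1$, let $P(a,b)$ be the set of non-negative real solutions of
the equations
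\begin{equation}\label{eq:tree}
s_v + \sum_{w \text{ child of } v} z_w = r z_v + b
\qquad (v \text{ an inner node}),
\end{equation}
where $z_{\mathrm{root}} = a$. The lattice points are the integral solutions.
Note that $jP(a,b) = P(ja,jb)$.

\begin{lem}\label{lem:tree}
$P(a,b)$ is a smooth lattice polytope whose edges have length at least $b$. The
variables are the lattice distances from its facets.
\end{lem}

\begin{proof}
Let $G_v$ be the set of variables on the left of \eqref{eq:tree}. These sets
partition the variables. Reading the equations from the root downwards shows
that $P(a,b)$ is bounded.

Choose one variable in each $G_v$. Read in the same order, the equations express
the chosen variables as affine functions of the others with integer coefficients.
So the others form a system of lattice coordinates. At the point where they all
vanish, the chosen variable of $G_v$ equals $r z_v + b \geq b$. This point is
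therefore a smooth lattice vertex. The right side of \eqref{eq:tree} is positive
on all of $P(a,b)$, so each $G_v$ contains a non-zero variable at every point,
and there are no other vertices. Each variable is a coordinate at some vertex,
which gives the last assertion. Finally, an edge transfers the amount $r z_v + b$
from one variable of some $G_v$ to another, and this amount is its length.
\end{proof}

The primitive collections of the corresponding fan are the pairwise disjoint sets
$G_v$. So the toric variety is a tower of projective bundles
\cite[Corollary 4.4]{bat}, and it has property (O).

\begin{lem}\label{lem:branch}
Let $u$ be a real function on the nodes. Suppose that for every inner node $v$ the
differences $u_w - u_v$, where $w$ runs over the children of $v$, lie in
$\frac12 + \Z$ and have sum greater than $-r/2$. Then some leaf $v$ has
$u_v \geq u_{\mathrm{root}} + h/2$.
\end{lem}

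\begin{proof}
At an inner node the $r$ differences cannot all be at most $-\frac12$, so one of
them is at least $\frac12$. Follow such children from the root to a leaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Define $\xi$ on the nodes by $\xi_{\mathrm{root}} = 0$ and
$\xi_w = \xi_v \pm \frac12$, according as $w$ is an upper or a lower child of
$v$. Then $\sum_w \xi_w = r \xi_v$ at each inner node. In (a) and (b) we take all
$\ell_v = 1$.

(a) Let $r = 4k+2$, $h = 6k+4$, $a = 2k+1$ and $P = P(a,k)$. Let $x$ be the point
with $s_v(x) = 2k$ and $z_v(x) = 2a + \xi_v$. It is half-integral and satisfies
the equations of $2P$. All its coordinates are at least $2a - h/2 = k$.

Suppose that $p \in P$ is a lattice point such that all coordinates of $x-p$ are
at least $-k$. Then $s_v(p) \leq 3k$. Put $u_v = z_v(p) - z_v(x)$, so that
$u_{\mathrm{root}} = -a$ and $u_v \leq k$ at every leaf. The differences
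$u_w - u_v$ lie in $\frac12 + \Z$, and by \eqref{eq:tree} their sum over the
children of $v$ is $k - s_v(p) \geq -2k > -r/2$. Lemma \ref{lem:branch} gives a
leaf with $u_v \geq h/2 - a = k+1$, a contradiction.

(b) Let $r = h = 2k$ and $P = P(1,1)$. The point all of whose coordinates equal
$1$ lies in $P$. Taking it as the origin makes $P$ reflexive. Then $M_{\R}$ is
the space of solutions of \eqref{eq:tree} with $a=b=0$, and $K = P \cap (-P)$
consists of the solutions whose coordinates all lie in $[-1,1]$. We regard $\xi$
as a point of $M_{\R}$, with all $s_v = 0$.

Suppose that $t<k$ and that $y \in (\xi + M) \cap tK$. Put $u_v = z_v(y)$. The
differences $u_w - u_v$ lie in $\frac12 + \Z$, and their sum over the children of
$v$ is $-s_v(y) \geq -t > -r/2$. By Lemma \ref{lem:branch} some coordinate of $y$
is at least $h/2 = k$, which is impossible. So $tK + M \neq M_{\R}$ for all $t<k$.

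(c) Let $r = 2k+2$. Give the root the label $\rho = 2k+1$. An upper child has the
same label as its parent, and a lower child has a label smaller by one. For a leaf
$v$ put $\ell_v = \max(1,\rho(v))$. The proportion of leaves with $\rho(v) > 1$
tends to zero as $h$ grows, and $\ell_v \leq 2k+1$. So we may choose $h$ such
that the mean of the $\ell_v$ is $2 - \theta$ with $\theta \geq 0$. Let
$P = P(2,1)$.

At each leaf put $z_v = \ell_v + \theta$, divided equally among its $\ell_v$
variables. At each inner node put $s_v = 1$ and let $z_v$ be the mean of the
values at the children. This gives $z_{\mathrm{root}} = 2$, so we obtain a
rational point of $P$ with all coordinates at least $1$.

Now suppose that $jP = P(2j,j)$ has an interior lattice point for some $j \leq k$.
We claim that $z_v \geq \rho(v)$ at this point for all nodes $v$. For a leaf this
holds because $z_v \geq \ell_v$. If it holds for the children of $v$, then
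\eqref{eq:tree} gives
\[
r z_v \geq r \rho(v) - r/2 - j > r (\rho(v) - 1),
\]
and it holds for $v$ because $z_v$ is an integer. At the root we get
$2j \geq 2k+1$, a contradiction.
\end{proof}

The polytopes in (a) and (b) have dimension $d = r + \cdots + r^h = k^{O(k)}$. So
in these two statements $k$ can be taken of the order of $\log d / \log\log d$.

\begin{thebibliography}{99}

\bibitem{bat} V.~Batyrev, \emph{On the classification of smooth projective toric
varieties}, T\^ohoku Math. J. 43 (1991), 569--585.

\bibitem{cas} C.~Casagrande, \emph{Contractible classes in toric varieties},
Math. Z. 243 (2003), 99--126.

\bibitem{cp} S.~Choi and H.~Park, \emph{Wedge operations and a new family of
projective toric manifolds}, arXiv:1507.08919.

\bibitem{cls} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties},
Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{cll} J.~Curtis, T.~Le and C.~Lowen, \emph{On smooth combinatorial
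products of simplices}, arXiv:2609.25181.

\bibitem{cl} J.~Curtis and G.~Liu, \emph{Integer decomposition property of
three-dimensional smooth polytopes: a shorter proof}, arXiv:2610.17270.

\bibitem{dhnp} S.~Di Rocco, C.~Haase, B.~Nill and A.~Paffenholz,
\emph{Polyhedral adjunction theory}, Algebra Number Theory 7 (2013), 2417--2446.

\bibitem{esparza} J.~Esparza, \emph{Petri nets, commutative context-free
grammars, and basic parallel processes}, Fund. Inform. 31 (1997), 13--25.

\bibitem{fak} N.~Fakhruddin, \emph{Multiplication maps of linear systems on
smooth projective toric surfaces}, arXiv:math/0208178.

\bibitem{gub} J.~Gubeladze, \emph{Convex normality of rational polytopes with
long edges}, Adv. Math. 230 (2012), 372--389.

\bibitem{hnps} C.~Haase, B.~Nill, A.~Paffenholz and F.~Santos, \emph{Lattice
points in Minkowski sums}, arXiv:0711.4393.

\bibitem{ikeda} A.~Ikeda, \emph{Subvarieties of generic hypersurfaces in a
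nonsingular projective toric variety}, Math. Z. 263 (2009), 923--937.

\bibitem{oda} T.~Oda, \emph{Problems on Minkowski sums of convex lattice
polytopes}, arXiv:0812.1418.

\bibitem{pal} D.~P\'alv\"olgyi, \emph{Indecomposable coverings with concave
polygons}, Discrete Comput. Geom. 44 (2010), 577--588.

\bibitem{payne} S.~Payne, \emph{Frobenius splittings of toric varieties},
Algebra Number Theory 3 (2009), 107--119.

\bibitem{reid} M.~Reid, \emph{Decomposition of toric morphisms}, in Arithmetic
and geometry, Vol.~II, Progr. Math. 36, Birkh\"auser, 1983, 395--418.

\end{thebibliography}

\end{document}
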